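\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of path-by-path regularization by noise]{A short proof of path-by-path regularization by noise for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chouk and Gess \cite{CG19} on the regularity of scalar conservation laws driven by a $(\rho,\gamma)$-irregular path. One $L^2$ estimate for the kinetic function on small rectangles in time and velocity replaces the parabolic regularization and the bootstrap. The resulting order of regularity is never smaller than that of \cite{CG19}, and in part of the parameter range it is larger.
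\end{abstract}

\maketitle

\section{Introduction}

We study the spatial regularity of solutions to
\begin{equation}\label{eq:scl}
\partial_t u+\sum_{i=1}^d\partial_{x_i}A^i(u)\circ\frac{\mathrm{d}w^i_t}{\mathrm{d}t}=0\quad\text{on }\T^d,\qquad u(0)=u_0\in L^\infty(\T^d),
\end{equation}
for a non-degenerate flux $A\in C^2(\R;\R^d)$ and a fixed H\"older continuous path $w:[0,T]\to\R^d$, normalized by $w_0=0$. The exponents quoted in this introduction are those of the Burgers equation
\begin{equation}\label{eq:burgers}
\partial_t u+\frac12\partial_xu^2\circ\frac{\mathrm{d}w_t}{\mathrm{d}t}=0\quad\text{on }\T.
\end{equation}

If $w_t=t$, then quasi-solutions to \eqref{eq:burgers}, that is, solutions whose entropy production is a finite signed measure, lie in $L^1_tW^{\lambda,1}_x$ for $\lambda<\frac13$, and this threshold is sharp \cite{LPT94,JP02,DLW03}. Gess and Souganidis \cite{GS17} showed by probabilistic arguments that a Brownian path leads to a higher exponent. Chouk and Gess \cite{CG19} then traced this effect to a property of the individual path, the $(\rho,\gamma)$-irregularity of Catellier and Gubinelli \cite{CaG16}. Later, Galeati and Gubinelli \cite{GG24} proved that generic H\"older paths have this property, and noted that one of the two restrictions on $\lambda$ in \cite{CG19} is redundant.

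To our knowledge, the argument of \cite{CG19} has remained the only proof of the path-by-path result. As in \cite{DV15,GS17}, a fractional Laplacian is added to both sides of the kinetic equation, and Duhamel's formula splits $u$ into three parts. These are controlled by damped oscillatory integrals and by bounds for the fractional heat semigroup. The order of the Laplacian is then optimized, and the final exponent is reached as the limit of a bootstrap. Large values of $\rho$ require a separate reduction.

In this note we show that these steps can be avoided by estimating the kinetic function $\chi$ itself, rather than its average $u$. Fix a dyadic block of spatial frequencies, a short time interval $I$ and a short velocity interval $J$. The proof consists of three observations.
\begin{enumerate}
\item On $J$, the function $\chi(t,x,\cdot)$ equals its average unless $u(t,x)\in J$.
\item On $I$, it is freely transported, up to an error bounded by the entropy production.
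\item Free transport along an irregular path, followed by averaging over $J$, removes at least half of the energy of the block, in the mean over $I$.
\end{enumerate}
So the energy in $I\times J$ is at most half of itself plus two errors, and the errors can be summed over $I$ and $J$. For an $\eta$-H\"older continuous, $(\rho,\gamma)$-irregular path this gives
\begin{equation}\label{eq:intro}
u\in L^1([0,T];W^{\lambda,1}(\T))\qquad\text{for all }\lambda<\frac{1+\eta-\iota}{1+\eta+\iota},\quad\text{where }\iota=\frac{1-\gamma}{\rho}.
\end{equation}
The general statement, Theorem \ref{thm:main}, has the hypotheses of the main theorem of \cite{CG19} and covers its whole range of exponents. Our bound contains an additive constant which is absent from the inequality displayed there. That inequality is false without such a correction, see Remark \ref{rmk:constant}.

Several ingredients are taken from earlier work. Passing from regularity in $v$ to regularity in $x$ by comparing a solution with its local velocity averages is the hypoelliptic method of Bouchut \cite{B02}, which is the closest predecessor of our argument; see also \cite{Z23}. The $v$-regularity of $\chi$ was used to avoid the deterministic bootstrap by Jabin and Perthame \cite{JP02}, and it is used for \eqref{eq:burgers} in \cite[Section 3]{CG19}, both times together with real interpolation. Another direct deterministic proof, in one dimension, is due to Golse and Perthame \cite{GP13}. Comparison with free transport over short times underlies the transport-collapse scheme \cite{B84,GPS16}. The computation behind (3) is the usual one for averaging lemmas without Fourier transform in time \cite{BD99}, and it appears in \cite{CG19} for the initial datum. Our contribution is to combine these ideas into a local inequality that closes by absorption.

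\subsubsection*{Structure of the paper}
Section \ref{sec:main} contains Theorem \ref{thm:main} and its proof. Section \ref{sec:scaling} is a supplement: the same local inequality gives \eqref{eq:intro} under the scaling condition of \cite[Section 3]{CG19}, which is treated there by a second method.

\subsection*{Notation}
The torus $\T^d=\R^d/2\pi\Z^d$ carries the normalized Lebesgue measure. Convolutions and Fourier coefficients $\hat f(n)$, $n\in\Z^d$, refer to the variable $x$. We write $a.b=(a_ib_i)_{i}$ for $a,b\in\R^d$, $\|w\|_\eta$ for the $\eta$-H\"older norm and $\|\cdot\|_{TV}$ for the total variation of a measure. For $\lambda\in(0,1)$ we set
\[
\|f\|_{W^{\lambda,1}}:=\|f\|_{L^1}+[f]_\lambda,\qquad [f]_\lambda:=\int_{\R^d}\frac{\|f(\cdot+h)-f\|_{L^1(\T^d)}}{|h|^{d+\lambda}}\dd h.
\]
All our ranges of $\lambda$ are open, so Bessel potential spaces would give the same results.

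\section{Main result}\label{sec:main}

Put $a:=A'\in C^1(\R;\R^d)$ and
\[
\chi(t,x,v):=1_{\{0<v<u(t,x)\}}-1_{\{u(t,x)<v<0\}}.
\]
We use the solution concept of \cite{LPS13,CG19} and the notion of irregularity of \cite{CaG16}.

\begin{defn}
A function $u\in L^\infty([0,T]\times\T^d)\cap C([0,T];L^1(\T^d))$ with $u(0)=u_0$ is a \emph{quasi-solution} to \eqref{eq:scl} if, for some finite signed Radon measure $m$ on $[0,T]\times\T^d\times\R$,
\begin{equation}\label{eq:def}
\begin{aligned}
\iint\chi(t,x,v)\varphi(x-a(v).w_t,v)\dd x\dd v&=\iint\chi(0,x,v)\varphi(x,v)\dd x\dd v\\
&\quad-\int_0^t\!\!\iint\partial_v\big[\varphi(x-a(v).w_r,v)\big]\dd m(r,x,v)
\end{aligned}
\end{equation}
for all $t\in[0,T]$ and $\varphi\in C_c^\infty(\T^d\times\R)$. It is an \emph{entropy solution} if $m\ge0$.
\end{defn}

By mollification, \eqref{eq:def} extends to $\varphi\in C^1_c(\T^d\times\R)$.

\begin{defn}
For an interval $I\subseteq[0,T]$ let $\Phi^w_I(\xi):=\int_Ie^{i\langle\xi,w_t\rangle}\dd t$. Given $\rho,\gamma>0$, the path $w$ is \emph{$(\rho,\gamma)$-irregular} if
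\[
\|\Phi^w\|_{\rho,\gamma}:=\sup_{\xi\in\R^d}\ \sup_{|I|>0}\ (1+|\xi|)^\rho\,|I|^{-\gamma}\,|\Phi^w_I(\xi)|<\infty .
\]
\end{defn}

This forces $\gamma<1$, since $|\Phi^w_I(\xi)|/|I|\to1$ as $|I|\to0$ for every $\xi$. The flux is assumed to be non-degenerate in the sense of \cite{CG19}: there are $\nu\ge1$ and $c>0$ with
\begin{equation}\label{eq:nondeg}
|e.(a(v)-a(v'))|\ge c|v-v'|^\nu\qquad\text{for all }v,v'\in\R\text{ and all unit vectors }e\in\R^d.
\end{equation}

\begin{thm}\label{thm:main}
Let $w\in C^\eta([0,T];\R^d)$, $\eta>0$, be $(\rho,\gamma)$-irregular and assume \eqref{eq:nondeg}. Set
\begin{equation}\label{eq:lambda}
\iota:=\frac{1-\gamma}{\rho},\qquad
\lambda_*:=\frac{1+\eta-\iota}{\nu(1+\eta)+\iota}=\frac{\rho(\eta+1)-(1-\gamma)}{\nu\rho(\eta+1)+(1-\gamma)}<1.
\end{equation}
Then, for $0<\lambda<\lambda_*$, every quasi-solution $u$ to \eqref{eq:scl} satisfies
\begin{equation}\label{eq:main}
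\int_0^T\|u(t)\|_{W^{\lambda,1}}\dd t\le\|u\|_{L^1_{t,x}}+C\Big(\|\Phi^w\|_{\rho,\gamma}^{1/(\nu\rho)}+\|w\|_\eta\|a'(v)m\|_{TV}\Big),
\end{equation}
where $C$ depends only on $d,T,c,\nu,\rho,\gamma,\eta,\lambda$. For entropy solutions, moreover, $\|u(t)\|_{W^{\lambda,1}}<\infty$ for every $t\in(0,T]$.
\end{thm}

The main theorem of \cite[Section 2]{CG19} concerns the range
\[
\lambda<\frac{\rho(\eta+1)-(1-\gamma)}{(\nu\rho\vee1)(\eta+1)+(1-\gamma)}\wedge\frac{\rho+2(\nu\rho\vee1)}{(\nu\rho\vee1)(2\eta+1)+(1-\gamma)},
\]
in which only $\lambda>0$ needs a proof. When the first fraction is positive, it equals $\lambda_*$ if $\nu\rho\ge1$ and is strictly smaller than $\lambda_*$ if $\nu\rho<1$. Hence Theorem \ref{thm:main} covers this range.

Let $\beta^H$ be a fractional Brownian motion in $\R^d$ with Hurst parameter $H\in(0,1)$, and let $g\in C^H([0,T];\R^d)$ be deterministic with $g_0=0$. Almost surely, $\beta^H+g$ is $\eta$-H\"older continuous for each $\eta<H$, and for each $\rho<\frac1{2H}$ it is $(\rho,\gamma)$-irregular with some $\gamma>\frac12$; see \cite[Theorem 1.4]{CaG16} for $g=0$ and \cite{GG24} in general. Since then $\iota<\frac1{2\rho}$, we obtain the following.

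\begin{cor}
Assume \eqref{eq:nondeg} and let $w=\beta^H+g$. Almost surely, all quasi-solutions to \eqref{eq:scl} belong to $L^1_tW^{\lambda,1}_x$ for all $\lambda<\frac1{\nu(1+H)+H}$. For $\nu=1$ the threshold is $\frac1{1+2H}$, in every dimension and for every $H\in(0,1)$.
\end{cor}

\begin{remark}\label{rmk:constant}
In \cite{CG19} (we refer to the arXiv version) the right-hand side of \eqref{eq:main} reads
\[
C(\|\Phi^w\|_{\rho,\gamma})\big(\|u_0\|_{L^1}+\|u\|_{L^1_{t,x}}+\|w\|_\eta\|a'(v)m\|_{TV}\big).
\]
Estimate \eqref{eq:main} implies this bound with $1$ added inside the bracket, which is the form of the estimates in \cite{GS17}. With $C$ independent of $u$, the $1$ cannot be omitted.

Indeed, consider \eqref{eq:burgers} with $u_0=\varepsilon\sin x$, where $0<\varepsilon\|w\|_\infty\le\frac12$. Let $u(t,x)$ be the zero of the strictly increasing function $v\mapsto v-u_0(x-vw_t)$. Then $\chi(t,x,v)=\chi(0,x-vw_t,v)$, so $u$ is an entropy solution with $m=0$. The same is true of $u_k(t,x):=k^{-1}u(t,kx)$ for $k\in\mathbb{N}$. For $u_k$ the bracket is of order $k^{-1}$, whereas $[u_k(t)]_\lambda=k^{\lambda-1}[u(t)]_\lambda$.
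\end{remark}

\subsection{Proof of the main theorem}

Since $|u(t,x)-u(t,y)|=\int|\chi(t,x,v)-\chi(t,y,v)|^2\dd v$, Parseval's identity gives, for $\lambda\in(0,1)$,
\begin{equation}\label{eq:parseval}
[u(t)]_\lambda=\sum_{n\in\Z^d}\int_{\R^d}\frac{|e^{i\langle n,h\rangle}-1|^2}{|h|^{d+\lambda}}\dd h\int_\R|\hat\chi(t,n,v)|^2\dd v\lesssim\sum_{N=1,2,4,\dots}N^\lambda E_N(t),
\end{equation}
because the $h$-integral is a constant multiple of $|n|^\lambda$. Here
\[
E_N(t):=\sum_{N\le|n|<2N}\int_\R|\hat\chi(t,n,v)|^2\dd v.
\]
We estimate $E_N$ on short time intervals, in terms of $\mu(I\times J):=\int_{I\times\T^d\times J}|a'(v)|\dd|m|$.

\begin{lem}\label{lem:local}
Assume \eqref{eq:nondeg} and let $u$ be a quasi-solution. Let $I\subseteq[0,T]$ be a closed interval of length $\tau>0$, and put $\ell:=\max_{s,t\in I}|w_t-w_s|$. Suppose that $N\ge1$ and $\delta>0$ satisfy
\begin{equation}\label{eq:decor}
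\int_{v-\delta}^{v+\delta}\big|\Phi^w_I\big(n.(a(v)-a(v'))\big)\big|\dd v'\le\frac{\tau\delta}8\qquad\text{for all }v\in\R,\ |n|\ge N/2.
\end{equation}
Then, with a constant depending only on $d,c,\nu$,
\begin{equation}\label{eq:local}
\int_IE_N(t)\dd t\lesssim\tau\delta+\tau(\delta^{-\nu}+N\ell)\,\mu(I\times\R).
\end{equation}
\end{lem}

\begin{proof}
Fix a real, even $\zeta\in C_c^\infty(\R^d)$ with $\zeta=0$ on $\{|\xi|\le\frac12\}$ and $\zeta=1$ on $\{1\le|\xi|\le2\}$, and let $K(x):=\sum_n\zeta(n/N)e^{i\langle n,x\rangle}$. By Poisson summation, $\|K\|_{L^1}\lesssim1$ and $\|\nabla K\|_{L^1}\lesssim N$. Thus $f:=K*\chi$ satisfies $|f|\lesssim1$ and $E_N(t)\le\|f(t)\|^2_{L^2_{x,v}}$.

Let $J=(p,q)$ be one of the intervals $(k\delta,(k+1)\delta)$, $k\in\Z$. There is a weight $\psi\in C^1_c(J)$ with
\begin{equation}\label{eq:psi}
\int\psi\dd v=1,\qquad0\le\psi\le2/\delta,\qquad|\psi'|\lesssim\delta^{-1-\nu}|a'|.
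\end{equation}
To construct it, take a smooth $\theta:\R^d\to[0,1]$ which vanishes near $0$ and equals $1$ on $\{|z|\ge1\}$. By \eqref{eq:nondeg}, the function
\[
1_J(v)\,\theta\Big(\frac{a(v)-a(p)}{c(\delta/4)^\nu}\Big)\,\theta\Big(\frac{a(v)-a(q)}{c(\delta/4)^\nu}\Big)
\]
equals $1$ on the middle half of $J$, and we divide it by its integral.

For $s,t\in I$ define the energy in $J$ and the freely transported average by
\[
F(t):=\int_J\|f(t,\cdot,v)\|_{L^2}^2\dd v,\qquad
G_{s,t}(y):=\int_J\psi(v)f\big(s,y-a(v).(w_t-w_s),v\big)\dd v.
\]

\smallskip
\noindent\emph{Step 1: Estimate for the velocity average.}
Since $0\notin J$, we have $|\chi(t,x,v)-\chi(t,x,v')|\le1_{\{u(t,x)\in J\}}$ for $v,v'\in J$. Convolving with $K$ and integrating against $\psi(v')$ gives
\begin{equation}\label{eq:one}
\|f(t,\cdot,v)-G_{t,t}\|_{L^1}\lesssim|\{x:u(t,x)\in J\}|\qquad\text{for all }v\in J.
\end{equation}

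\smallskip
\noindent\emph{Step 2: Estimate for the entropy production.}
Write \eqref{eq:def} at the times $s$ and $t$, both with the test function $\varphi(x,v)=\psi(v)K(y-x-a(v).w_t)$, and subtract. Whatever the order of $s$ and $t$, this yields
\[
|G_{t,t}(y)-G_{s,t}(y)|\le\int_{I\times\T^d\times J}\Big|\partial_v\Big[\psi(v)K\big(y-x-a(v).(w_t-w_r)\big)\Big]\Big|\dd|m|(r,x,v).
\]
The $y$-integral of the integrand is at most $|\psi'|\,\|K\|_{L^1}+\psi\,|a'|\,\ell\,\|\nabla K\|_{L^1}$. So, by \eqref{eq:psi},
\begin{equation}\label{eq:two}
\|G_{t,t}-G_{s,t}\|_{L^1}\lesssim\delta^{-1}(\delta^{-\nu}+N\ell)\,\mu(I\times J).
\end{equation}

\smallskip
\noindent\emph{Step 3: Estimate for the free transport.}
We have
\[
\hat G_{s,t}(n)=\int_J\psi(v)\hat f(s,n,v)e^{-i\langle n.a(v),w_t-w_s\rangle}\dd v,
\]
which vanishes for $|n|<N/2$. For the remaining $n$, expand the square and integrate in $t$:
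\begin{align*}
\int_I|\hat G_{s,t}(n)|^2\dd t&\le\frac4{\delta^2}\iint_{J\times J}|\hat f(s,n,v)|\,|\hat f(s,n,v')|\,\big|\Phi^w_I\big(n.(a(v)-a(v'))\big)\big|\dd v\dd v'\\
&\le\frac\tau{2\delta}\int_J|\hat f(s,n,v)|^2\dd v.
\end{align*}
The second line uses $bb'\le\frac12(b^2+b'^2)$, the symmetry in $v,v'$ and \eqref{eq:decor}. Summing over $n$,
\begin{equation}\label{eq:three}
\delta\int_I\|G_{s,t}\|_{L^2}^2\dd t\le\frac\tau2F(s).
\end{equation}

\smallskip
\noindent\emph{Step 4: Absorption.}
As $|f|,|G_{s,t}|\lesssim1$, we have $f^2\le G_{s,t}^2+C|f-G_{s,t}|$ pointwise. Integrating over $\T^d\times J$ and using \eqref{eq:one} and \eqref{eq:two}, we find
\[
F(t)\le\delta\|G_{s,t}\|_{L^2}^2+C\delta\,|\{u(t)\in J\}|+C(\delta^{-\nu}+N\ell)\,\mu(I\times J).
\]
Now integrate over $t\in I$ and average over $s\in I$. By \eqref{eq:three},
\[
\int_IF\dd t\le\frac12\int_IF\dd t+C\delta\int_I|\{u(t)\in J\}|\dd t+C\tau(\delta^{-\nu}+N\ell)\,\mu(I\times J).
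\]
Since $F$ is bounded, the first term on the right can be absorbed. The intervals $J$ are disjoint and cover $\R$ up to a null set, so summing over them gives \eqref{eq:local}.
\end{proof}

\subsubsection*{Conclusion}
Given $N\ge1$, divide $[0,T]$ into $\lceil N^\kappa\rceil$ closed intervals $I$ of equal length $\tau$, where $\kappa:=\frac{1+\nu}{\nu(1+\eta)+\iota}$. This choice gives
\begin{equation}\label{eq:balance}
(N\tau^\iota)^{-1/\nu}+N\tau^{1+\eta}\lesssim N^{-\lambda_*}.
\end{equation}
Define $R$ and $\delta$ by
\[
R=\big(32\|\Phi^w\|_{\rho,\gamma}\big)^{1/\rho}\tau^{-\iota}=\frac{cN}2\Big(\frac\delta{32}\Big)^\nu .
\]
By irregularity, $|\Phi^w_I(\xi)|\le\tau/32$ whenever $|\xi|\ge R$. By \eqref{eq:nondeg}, this applies to the integrand in \eqref{eq:decor} when $|v-v'|\ge\delta/32$. Elsewhere the integrand is at most $\tau$. Each of the two regions contributes at most $\tau\delta/16$, so \eqref{eq:decor} holds.

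Next, for $|\xi|=R$ and $s\in I$,
\[
\tfrac{31}{32}\tau\le\big|\tau e^{i\langle\xi,w_s\rangle}-\Phi^w_I(\xi)\big|\le\tau R\ell,
\]
and therefore $\delta^{-\nu}\lesssim N/R\lesssim N\ell\le N\tau^\eta\|w\|_\eta$. We sum \eqref{eq:local} over the intervals $I$, which cover each time at most twice. With \eqref{eq:balance} we get
\begin{align*}
\int_0^TE_N(t)\dd t&\lesssim\delta+N\tau^{1+\eta}\|w\|_\eta\|a'(v)m\|_{TV}\\
&\lesssim N^{-\lambda_*}\Big(\|\Phi^w\|_{\rho,\gamma}^{1/(\nu\rho)}+\|w\|_\eta\|a'(v)m\|_{TV}\Big).
\end{align*}
Inserting this into \eqref{eq:parseval} proves \eqref{eq:main}.

For the last assertion we use, as \cite{CG19} does, the $L^1$-contraction principle: if $u^1,u^2$ are entropy solutions to \eqref{eq:scl} driven by the same continuous path, then $t\mapsto\|u^1(t)-u^2(t)\|_{L^1}$ is non-increasing (\cite[Theorem 3.2]{LPS13}; see \cite[Section 2]{GS17} for the torus). Applied to $u$ and its translates $u(\cdot,\cdot+h)$, it shows that $t\mapsto[u(t)]_\lambda$ is non-increasing. This function is integrable by \eqref{eq:main}, hence finite for every $t>0$. The proof of Theorem \ref{thm:main} is complete. \qed

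\section{The scaling condition}\label{sec:scaling}

Lemma \ref{lem:local} requires no irregularity beyond \eqref{eq:decor}. For \eqref{eq:burgers}, this can also be derived from the hypothesis of \cite[Section 3]{CG19}: there is $\iota>0$ such that, for each $\sigma\in(0,1)$,
\begin{equation}\label{eq:scaling}
\int_0^T\!\!\int_0^{T-r}e^{-bt}|w_{r+t}-w_r|^{-\sigma}\dd t\dd r\le C_\sigma\,b^{-1+\iota\sigma}\qquad\text{for all }b\ge1.
\end{equation}
We recover the order of regularity found there, without localizing in time.

\begin{thm}
Let $w\in C^\eta([0,T])$ satisfy \eqref{eq:scaling} and let $u$ be a quasi-solution to \eqref{eq:burgers}. Then $u\in L^1([0,T];W^{\lambda,1}(\T))$ for $0<\lambda<\lambda_*:=\frac{1+\eta-\iota}{1+\eta+\iota}$.
\end{thm}

\begin{proof}
Here $a(v)=v$ and $\nu=1$. Fix $\sigma\in(\lambda/\lambda_*,1)$. Given $N\ge1$, divide $[0,T]$ as above, so that \eqref{eq:balance} holds, and put $Q_I:=\tau^{-2}\iint_{I\times I}|w_t-w_s|^{-\sigma}\dd s\dd t$. Taking $b=T/\tau$ in \eqref{eq:scaling} gives $\sum_I\tau Q_I\lesssim\tau^{-\iota\sigma}$.

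On each $I$ define $\delta$ by $(N\delta/2)^\sigma=256\,Q_I$. Since $|\sin z|\le|z|^{1-\sigma}$, for $|n|\ge N/2$ we have
\[
\frac1{2\delta}\int_{-\delta}^\delta|\Phi^w_I(nz)|^2\dd z=\iint_{I\times I}\frac{\sin(n\delta(w_t-w_s))}{n\delta(w_t-w_s)}\dd s\dd t\le\frac{\tau^2}{256},
\]
and \eqref{eq:decor} follows by the Cauchy--Schwarz inequality. Also, $Q_I\ge\ell^{-\sigma}$ implies $\delta^{-1}\le N\ell$. As $E_N(t)\le\|u(t)\|_{L^1}$ is bounded, the term $\tau\delta$ in \eqref{eq:local} may be replaced by $\tau(\delta\wedge1)\le\tau\delta^\sigma$, with constants now depending on $u$, $m$ and $w$. Summing over $I$ we obtain
\[
\int_0^TE_N(t)\dd t\lesssim N^{-\sigma}\sum_I\tau Q_I+N\tau^{1+\eta}\lesssim(N\tau^\iota)^{-\sigma}+N\tau^{1+\eta}\lesssim N^{-\sigma\lambda_*},
\]
and we conclude by \eqref{eq:parseval}.
\end{proof}

\end{document}
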